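\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\title{The density zero ideal and Corson's property (C)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}

\newcommand{\forces}{\Vdash}
\newcommand{\restrict}{\mathord{\upharpoonright}}
\newcommand{\conc}{{}^{\frown}}
\newcommand{\ZZ}{\mathcal{Z}_0}
\newcommand{\ZP}{\mathcal{Z}_0^{+}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\CH}{\mathrm{CH}}
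\newcommand{\pC}{\mathrm{(C)}}
\newcommand{\pE}{(\mathcal{E})}
\newcommand{\pEE}{(\mathcal{E}')}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\cf}{cf}

\begin{document}
\begin{abstract}
We prove the consistency, relative to $\ZFC$, of the statement that every Banach space with Corson's property $\pC$ has Efremov's property $\pE$.
In view of the known consistent counterexamples, a question of Plichko and Yost is therefore undecidable.
This also answers a question of Mart\'inez-Cervantes and Poveda.
In the same model, every point in the closure of a subset of a countably tight compact space is the statistical limit of a sequence from that subset.
The proof introduces a variant of Laver forcing whose generic sequence may ignore the conditions on a set of density zero.
\end{abstract}
\maketitle

\section{Introduction} \label{sec:intro}
All Banach spaces in this paper are real, and their duals carry the weak$^{\ast}$ topology.
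If $X$ is separable, then the bounded subsets of $X^{\ast}$ are metrizable, and so their closures can be computed using sequences.
The following properties measure how much of this remains true for convex sets when $X$ is not separable.
\begin{Def} \label{def:properties}
Let $X$ be a Banach space.
\begin{enumerate}
 \item
 $X$ has \emph{Corson's property} $\pC$ if every family of closed convex subsets of $X$ with empty intersection has a countable subfamily with empty intersection.
 \item
 $X$ has \emph{Efremov's property} $\pE$ if for every bounded convex $C \subset X^{\ast}$, each point of $\overline{C}$ is the limit of a sequence from $C$.
 \item
 $X$ has \emph{property} $\pEE$ if every sequentially closed bounded convex subset of $X^{\ast}$ is closed.
\end{enumerate}
\end{Def}
Property $\pC$ goes back to \cite{corson}.
Pol~\cite{pol} proved that $X$ has $\pC$ if and only if for every bounded convex $C \subset X^{\ast}$, each point of $\overline{C}$ lies in the closure of a countable subset of $C$.
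So $\pC$, $\pEE$, and $\pE$ are the convex analogues of countable tightness, sequentiality, and the Fr\'echet--Urysohn property of the dual ball.
Clearly $\pE$ implies $\pEE$, and $\pEE$ implies $\pC$ (see Section 2 of \cite{MP}).

Plichko and Yost asked whether $\pC$ implies $\pE$ (page 352 of \cite{PY}).
Consistent counterexamples were found by Moore using $\diamondsuit$ (unpublished, see \cite{AMR}) and by Brech~\cite{brech} using forcing.
Later Avil\'es, Mart\'inez-Cervantes, and Rodr\'iguez~\cite{AMR} used $\CH$ to build a Johnson--Lindenstrauss space which has $\pEE$ but not $\pE$, and they asked whether this can be done in $\ZFC$.
No counterexample had been found in $\ZFC$ (see \cite{MC, MP}).
The closest positive result is due to Mart\'inez-Cervantes and Poveda~\cite{MP}.
Building on Balogh's solution of the Moore--Mr\'owka problem~\cite{balogh}, they showed that under the Proper Forcing Axiom every space with $\pC$ has a sequential dual ball, and hence has $\pEE$.
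They asked whether it is consistent that $\pEE$ and $\pE$ coincide.

We show that it is consistent that $\pC$, $\pEE$, and $\pE$ all coincide.
No large cardinals are needed, and the continuum may be arbitrarily large.
Thus the question of Plichko and Yost is independent of $\ZFC$, and the question of Mart\'inez-Cervantes and Poveda has a positive answer.

Our result is actually about the ideal $\ZZ$ of those $A \subset \omega$ for which $|A \cap n|/n$ tends to $0$.
Recall that a sequence $\langle a_i : i < \omega \rangle$ in a topological space \emph{converges statistically} to $a$ if $\{i : a_i \notin O\} \in \ZZ$ for every neighborhood $O$ of $a$.
In our model, if $X$ has $\pC$, then every point in the closure of a countable bounded set $D \subset X^{\ast}$ is the statistical limit of a sequence from $D$.
Taking arithmetic means gives $\pE$.
The same argument shows that in this model a compact space is countably tight precisely when all closures in it are given by statistical limits.
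Ordinary limits cannot be used here, because $\ZFC$ provides countably tight compact spaces that are not Fr\'echet--Urysohn.

The proof shares a theme with Raghavan's work~\cite{raghavan} on $\cov^{\ast}(\ZZ)$, the least size of a subfamily of $\ZZ$ such that every infinite set has infinite intersection with one of its members.
Refining a construction from \cite{RS}, he cuts $\omega$ into blocks whose sizes are powers of $2$ and assembles sets of density zero from two independent pieces of data.
The first specifies, for each level $l$, a portion of each block of relative size at most $2^{-l}$.
The second is an interval partition, which says on which blocks level $l$ is in force.
The outcome has density zero however the data are chosen, so both choices can be devoted to meeting a given infinite set.

Sets of a similar shape appear in our proof as sets of exceptions.
Our forcing adds a sequence that follows a given ultrafilter, except that a condition of level $l$ leaves a portion of relative size $2^{-l}$ of each block unrestricted.
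The generic filter supplies the interval partition.
Arithmetic means do not notice the exceptions.
On the other hand, the exceptions can be made to meet any set of positive upper density, even one that is added by later forcing, and we may choose which terms to put there.
This is how we control those vectors of $X$ which appear only after the sequence has been added.

Several ingredients come from earlier work.
Our analysis of names descends from the rank arguments of Baumgartner and Dordal~\cite{BD}.
The preservation property in Definition \ref{def:reflect} is modeled on the strong preservation of $\omega$-hitting families, studied by Dow~\cite{dow} and by Brendle and Hru\v{s}\'ak~\cite{BH}.
The plan of guessing an object with $\diamondsuit$, sealing it by a Laver-type forcing, and preserving the seal follows Hru\v{s}\'ak and Ramos-Garc\'ia~\cite{HR}.
The recursion in Lemma \ref{lem:dichotomy} is a version of \v{S}apirovski\u{\i}'s argument that countably tight compact spaces have countable $\pi$-character (see \cite{juhasz}).
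Arithmetic means were used in \cite{AMR} to verify $\pE$ for one particular space under $\CH$.

Finally we fix some notation.
The symbol $\subset$ allows equality, $g''B$ is the image of $B$ under $g$, and $\ZP = \mathcal{P}(\omega) \setminus \ZZ$.
Members of $\ZP$ are called \emph{positive}.
For $t \in \omega^{<\omega}$, $|t|$ is the length of $t$, and $t \conc d$ is the result of appending $d \in \omega$ to $t$.
We put $j_n = 2^n - 1$ and $J_n = [j_n, j_{n+1})$, and call the sets $J_n$ \emph{blocks}.
Thus $|J_n| = 2^n$, and $B \in \ZZ$ if and only if $2^{-n}|B \cap J_n|$ tends to $0$.
Ultrafilters are allowed to be principal.
For the basic facts on iterated forcing we refer to \cite{kunen}.

\section{A variant of Laver forcing} \label{sec:forcing}
The aim of this section is to prove the consistency of the following combinatorial principle.
It is all that we will need to know about our model in Section \ref{sec:CE}.
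\begin{Def} \label{def:star}
Let $\UU$ be an ultrafilter on $\omega$.
A \emph{$\UU$-scheme} is a function $\Phi$ which assigns to each $\bar{Y} = \langle Y_n : n < \omega \rangle \in \UU^{\omega}$ a sequence $\Phi(\bar{Y}) = \langle H_m : m < \omega \rangle$ of subsets of $\omega$ such that $H_m \cap Y_n \neq \emptyset$ for all $m$ and $n$.
The principle $(\ast)$ says that for every ultrafilter $\UU$ on $\omega$ and every $\UU$-scheme $\Phi$, there is $g \in \omega^{\omega}$ such that
\[
 \forall B \in \ZP \ \exists \bar{Y} \in \UU^{\omega} \ \bigl[\, g''B \text{ meets every term of } \Phi(\bar{Y}) \,\bigr].
\]
\end{Def}
We first describe the forcing that adds one such $g$.
Fix an ultrafilter $\UU$ on $\omega$.
\begin{Def} \label{def:guide}
A \emph{guide} is a function $\sigma : \omega^{<\omega} \rightarrow \UU$.
For guides $\sigma$ and $\tau$, write $\tau \leq \sigma$ if $\tau(v) \subset \sigma(v)$ for all $v$, and let $\sigma \wedge \tau$ be the guide $v \mapsto \sigma(v) \cap \tau(v)$.
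The \emph{trivial guide} is constantly equal to $\omega$.
For $t \subset u$ in $\omega^{<\omega}$, the set of \emph{exceptions} is
\[
 E(t, u, \sigma) = \{ i : |t| \leq i < |u| \text{ and } u(i) \notin \sigma(u \restrict i) \}.
\]
For $l \in \omega$, we write $t \sqsubseteq_{\sigma, l} u$ if $t \subset u$ and $|E(t, u, \sigma) \cap J_n| \leq 2^{n-l}$ for every $n \in \omega$.
\end{Def}
\begin{remark} \label{rem:monotone}
Suppose that $s \sqsubseteq_{\tau, k} w$ and that $s \subset t \subset u \subset w$.
If $\tau(v) \subset \sigma(v)$ for all $v \supset t$, then $E(t, u, \sigma) \subset E(s, w, \tau)$, and therefore $t \sqsubseteq_{\sigma, k} u$.
\end{remark}
\begin{Def} \label{def:Q}
The poset $\QQ(\UU)$ consists of all triples $\langle s, \sigma, l \rangle$ such that $s \in \omega^{j_n}$ for some $n$, $\sigma$ is a guide, and $l \in \omega$.
We call $s$ the \emph{stem} and $l$ the \emph{level} of the condition.
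The order is given by
\[
 \langle t, \tau, k \rangle \leq \langle s, \sigma, l \rangle \iff s \sqsubseteq_{\sigma, l} t, \ \tau \leq \sigma, \text{ and } k \geq l.
\]
Let $\dot{g}$ name the union of the stems of the conditions in the generic filter.
\end{Def}
To see that this relation is transitive, suppose $\langle u, \rho, m \rangle \leq \langle t, \tau, k \rangle \leq \langle s, \sigma, l \rangle$.
Then $E(s, u, \sigma) \subset E(s, t, \sigma) \cup E(t, u, \tau)$.
No block meets both sets on the right, because $|t|$ is the left endpoint of a block.
As $k \geq l$, we get $s \sqsubseteq_{\sigma, l} u$.

Finitely many conditions with the same stem have a common extension, obtained by intersecting the guides and taking the largest level.
Hence $\QQ(\UU)$ is $\sigma$-centered.
A stem can always be lengthened, without changing the guide or the level, by choosing the new values as the guide prescribes.
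In particular, $\dot{g}$ names a member of $\omega^{\omega}$.
Also $\QQ(\UU)$ is atomless, since a condition of level $l$ permits an arbitrary value at one place in each block $J_n$ beyond its stem with $n \geq l$.

If all exceptions were forbidden, we would have the usual Laver forcing associated with $\UU$.
Here the level tends to infinity along the generic filter, so the exceptions to any ground model guide form a set of density zero of the shape described in the introduction.
The next definition helps us decide where to make them.
\begin{Def} \label{def:favor}
Let $\psi$ be a sentence of the forcing language, $t \in \omega^{<\omega}$, and $k \in \omega$.
We say that $t$ \emph{$k$-favors} $\psi$ if for every guide $\sigma$, some condition whose stem $u$ satisfies $t \sqsubseteq_{\sigma, k} u$ forces $\psi$.
A guide $\sigma$ for which there is no such condition is called a \emph{witness} that $t$ does not $k$-favor $\psi$.

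Let $\dot{B}$ be a name for a subset of $\omega$.
A condition $p = \langle s, \sigma, l \rangle$ is \emph{ready for} $\dot{B}$ if $|s| \geq j_{l+1}$ and $p$ forces that $|\dot{B} \cap J_n| > 2^{n-l}$ for infinitely many $n$.
\end{Def}
\begin{remark} \label{rem:ready}
Every condition that forces $\dot{B} \in \ZP$ has extensions with arbitrarily long stems that are ready for $\dot{B}$.
Indeed, first decide an $l_0$ such that $|\dot{B} \cap J_n| > 2^{n - l_0}$ for infinitely many $n$, then raise the level to at least $l_0$, and then lengthen the stem.
\end{remark}
The following lemma says that if we work two levels above the level of a condition, then there is room left for one completely arbitrary move.
\begin{Lemma} \label{lem:move}
Let $p = \langle s, \sigma, l \rangle$ be a condition with $|s| \geq j_{l+1}$, and let $k = l + 2$.
Suppose that $s \sqsubseteq_{\sigma, k} t$, that $d \in \omega$, and that $t \conc d$ $k$-favors $\psi$.
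Then there is $q \leq p$ which forces $\psi$ and whose stem extends $t \conc d$.
\end{Lemma}
\begin{proof}
Choose a condition $\langle u, \tau, m \rangle$ forcing $\psi$ with $t \conc d \sqsubseteq_{\sigma, k} u$.
We have
\[
 E(s, u, \sigma) \subset E(s, t, \sigma) \cup \{ |t| \} \cup E(t \conc d, u, \sigma).
\]
If $n \leq l$, then $E(s, u, \sigma)$ misses $J_n$, because $|s| \geq j_{l+1}$.
If $n > l$, then it meets $J_n$ in at most $2 \cdot 2^{n-k} + 1 = 2^{n-l-1} + 1 \leq 2^{n-l}$ points.
Therefore $s \sqsubseteq_{\sigma, l} u$.
It follows that $q = \langle u, \sigma \wedge \tau, \max\{l, m\} \rangle$ extends both $p$ and $\langle u, \tau, m \rangle$.
\end{proof}
We will use the free move in two ways.
The first is to put a member of a prescribed set at a position belonging to $\dot{B}$.
\begin{Lemma} \label{lem:seal}
Let $\dot{B}$ be a $\QQ(\UU)$-name for a subset of $\omega$.
There is a countable $\VV \subset \UU$ such that for every $H \subset \omega$ that meets each member of $\VV$,
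\[
 \forces \text{``if } \dot{B} \in \ZP \text{, then } \dot{g}^{-1}(H) \cap \dot{B} \text{ is infinite''}.
\]
\end{Lemma}
\begin{proof}
For $t \in \omega^{<\omega}$ and $k \in \omega$, put
\[
 Y_{t,k} = \{ d \in \omega : t \conc d \ k\text{-favors ``} |t| \in \dot{B} \text{''} \}.
\]
Let $\VV$ consist of those $Y_{t,k}$ which belong to $\UU$, and suppose that $H$ meets each member of $\VV$.
Fix $p = \langle s, \sigma, l \rangle$ ready for $\dot{B}$, and let $k = l + 2$.
By Remark \ref{rem:ready}, it is enough to find $q \leq p$ and $i \geq |s|$ such that $q$ forces $i \in \dot{B}$ and $\dot{g}(i) \in H$.

Suppose first that there is $t$ with $s \sqsubseteq_{\sigma, k} t$ and $Y_{t,k} \in \UU$.
Pick $d \in H \cap Y_{t,k}$.
Lemma \ref{lem:move} gives $q \leq p$ forcing $|t| \in \dot{B}$ and $\dot{g}(|t|) = d$, as desired.

So assume, towards a contradiction, that $Y_{t,k} \notin \UU$ whenever $s \sqsubseteq_{\sigma, k} t$.
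If $u = t \conc d$ and $d \notin Y_{t,k}$, let $\sigma_u$ be a witness that $u$ does not $k$-favor ``$|t| \in \dot{B}$''.
For all other $u \in \omega^{<\omega}$, let $\sigma_u$ be the trivial guide.
Let $\rho(v) = \omega \setminus Y_{v,k}$ if this set is in $\UU$, and let $\rho(v) = \omega$ otherwise.
Define
\[
 \tau(v) = \sigma(v) \cap \rho(v) \cap \bigcap_{u \subset v} \sigma_u(v).
\]
This is a finite intersection, so $\tau$ is a guide and $\langle s, \tau, k \rangle \leq p$.
Since $p$ is ready for $\dot{B}$, we can find $q \leq \langle s, \tau, k \rangle$ with stem $w$, a block $J_n \subset [|s|, |w|)$, and $b \subset J_n$ such that $|b| > 2^{n-l}$ and $q \forces b \subset \dot{B}$.
As $s \sqsubseteq_{\tau, k} w$, there is $i \in b \setminus E(s, w, \tau)$.
Put $t = w \restrict i$ and $u = w \restrict (i+1)$.

By Remark \ref{rem:monotone}, $s \sqsubseteq_{\sigma, k} t$, whence $Y_{t,k} \notin \UU$.
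Therefore $w(i) \in \tau(t) \subset \rho(t) = \omega \setminus Y_{t,k}$.
So $\sigma_u$ is a witness that $u$ does not $k$-favor ``$i \in \dot{B}$''.
However $\tau(v) \subset \sigma_u(v)$ for all $v \supset u$, and Remark \ref{rem:monotone} gives $u \sqsubseteq_{\sigma_u, k} w$.
Since $q$ has stem $w$ and forces $i \in \dot{B}$, this is a contradiction.
\end{proof}
Lemma \ref{lem:seal} takes care of the positive sets in the extension by $\QQ(\UU)$.
To deal with those that are added later, we need a preservation property.
\begin{Def} \label{def:reflect}
A poset $\PP$ \emph{reflects positive sets} if for every $\PP$-name $\dot{B}$ for a subset of $\omega$, there is a countable $\BB \subset \ZP$ such that whenever $A \subset \omega$ has infinite intersection with each member of $\BB$,
\[
 \forces_{\PP} \text{``if } \dot{B} \in \ZP \text{, then } A \cap \dot{B} \text{ is infinite''}.
\]
In this case we say that $\BB$ \emph{reflects} $\dot{B}$.
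\end{Def}
It is important that the members of $\BB$ be positive, and not merely infinite, because Lemma \ref{lem:seal} will be applied to them.
Here is the second use of the free move.
\begin{Lemma} \label{lem:reflect}
$\QQ(\UU)$ reflects positive sets.
\end{Lemma}
\begin{proof}
Let $\dot{B}$ be a name for a subset of $\omega$.
For $t \in \omega^{<\omega}$ and $k \in \omega$, put
\[
 B_{t,k} = \{ i \in \omega : \exists d \in \omega \, [\, t \conc d \ k\text{-favors ``} i \in \dot{B} \text{''} \,] \}.
\]
Let $\BB$ consist of those $B_{t,k}$ which are positive, and suppose that $A$ has infinite intersection with each member of $\BB$.
Fix $p = \langle s, \sigma, l \rangle$ ready for $\dot{B}$, and let $k = l + 2$.
By Remark \ref{rem:ready}, it is enough to find $q \leq p$ and $i \in A \setminus |s|$ with $q \forces i \in \dot{B}$.
If there is $t$ such that $s \sqsubseteq_{\sigma, k} t$ and $B_{t,k} \in \ZP$, then we pick $i \in (A \cap B_{t,k}) \setminus |s|$, and Lemma \ref{lem:move} supplies $q$.

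So assume, towards a contradiction, that $B_{t,k} \in \ZZ$ whenever $s \sqsubseteq_{\sigma, k} t$.
By recursion on length, choose $r : \omega^{<\omega} \rightarrow \omega$ such that for all $t$:
\begin{enumerate}
 \item
 $r(t) < r(t \conc d)$ for every $d \in \omega$;
 \item
 if $B_{t,k} \in \ZZ$, then $|B_{t,k} \cap J_n| \leq 2^{n-l}$ for every $n \geq r(t)$.
\end{enumerate}
For $u \in \omega^{<\omega}$ and $i \in \omega$, let $\sigma_{u,i}$ be a witness that $u$ does not $k$-favor ``$i \in \dot{B}$'' if there is one, and let it be the trivial guide otherwise.
Define
\[
 \tau(v) = \sigma(v) \cap \bigcap \{ \sigma_{u,i}(v) : u \subset v \text{ and } i < j_{r(u)} \}.
\]
Again the intersection is finite, so $\tau$ is a guide and $\langle s, \tau, k \rangle \leq p$.
Find $q \leq \langle s, \tau, k \rangle$, $n \geq r(s)$, and $b \subset J_n$ such that $|b| > 2^{n-l}$ and $q \forces b \subset \dot{B}$.
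By (1), we may assume that the stem $w$ of $q$ is so long that $r(w) > n$.
Then there are $t$ and $u = t \conc d$ with
\[
 s \subset t \subset u \subset w \quad \text{and} \quad r(t) \leq n < r(u).
\]
By Remark \ref{rem:monotone}, $s \sqsubseteq_{\sigma, k} t$, whence $B_{t,k} \in \ZZ$.
By (2), there is $i \in b \setminus B_{t,k}$.
Thus $u$ does not $k$-favor ``$i \in \dot{B}$'', and $\sigma_{u,i}$ is a witness of this.
Now $i < j_{n+1} \leq j_{r(u)}$, so $\tau(v) \subset \sigma_{u,i}(v)$ for all $v \supset u$.
Remark \ref{rem:monotone} gives $u \sqsubseteq_{\sigma_{u,i}, k} w$.
Since $q$ has stem $w$ and forces $i \in \dot{B}$, we have a contradiction.
\end{proof}
The iteration lemma is proved like its counterpart for $\omega$-hitting families in \cite{BH}.
We regard conditions in a finite support iteration as finite partial functions, so that $\PP_{\alpha} \subset \PP_{\beta}$ when $\alpha \leq \beta$.
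\begin{Lemma} \label{lem:iterate}
Let $\PP_{\delta}$ be a finite support iteration of c.c.c.\ posets, each of which is forced to reflect positive sets.
Then $\PP_{\delta}$ reflects positive sets.
\end{Lemma}
\begin{proof}
We argue by induction on $\delta$, the case $\delta = 0$ being trivial.
Let $\dot{B}$ be a $\PP_{\delta}$-name for a subset of $\omega$.

Suppose $\delta = \alpha + 1$.
There are $\PP_{\alpha}$-names $\dot{B}_m$, for $m < \omega$, which are forced to enumerate a family of positive sets reflecting $\dot{B}$ with respect to the last iterand.
(We may add $\omega$ to the family to make it non-empty.)
Let $\BB_m$ reflect $\dot{B}_m$ with respect to $\PP_{\alpha}$.
Any set which has infinite intersection with all members of $\bigcup_m \BB_m$ is forced to have infinite intersection with every $\dot{B}_m$.
So $\bigcup_m \BB_m$ reflects $\dot{B}$.

If $\cf(\delta) > \omega$, then by the c.c.c., $\dot{B}$ is equivalent to a $\PP_{\alpha}$-name for some $\alpha < \delta$, and the induction hypothesis applies.

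Finally, suppose that $\langle \alpha_m : m < \omega \rangle$ is increasing and cofinal in $\delta$.
Define the $\PP_{\alpha_m}$-name
\[
 \dot{B}_m = \{ \langle \check{\imath}, r \restrict \alpha_m \rangle : i \in \omega, \ r \in \PP_{\delta}, \text{ and } r \forces i \in \dot{B} \}.
\]
Then $\forces_{\PP_{\delta}} \dot{B} \subset \dot{B}_m$.
Let $\BB_m$ reflect $\dot{B}_m$ with respect to $\PP_{\alpha_m}$.
We check that $\bigcup_m \BB_m$ reflects $\dot{B}$.
Let $A$ have infinite intersection with all of its members, let $p \in \PP_{\delta}$ force $\dot{B} \in \ZP$, and let $N \in \omega$.
Choose $m$ with $p \in \PP_{\alpha_m}$.
Positivity is absolute and passes to supersets, so $p$ forces $\dot{B}_m \in \ZP$ in $\PP_{\alpha_m}$.
Hence $p$ forces that $A \cap \dot{B}_m$ is infinite.
By the definition of $\dot{B}_m$, there are $i \in A \setminus N$, $r \in \PP_{\delta}$ forcing $i \in \dot{B}$, and $p' \in \PP_{\alpha_m}$ extending both $p$ and $r \restrict \alpha_m$.
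Now $p' \cup r \restrict [\alpha_m, \delta)$ extends $p$ and forces $i \in \dot{B}$.
\end{proof}
\begin{remark} \label{rem:diagonalize}
Reflecting positive sets is a strong way of failing to diagonalize $\V \cap \ZZ$ in the sense of \cite{raghavan}.
Given a name $\dot{X}$ for an infinite subset of $\omega$, let $\BB$ reflect $\bigcup_{n \in \dot{X}} J_n$.
Choose $A$ having infinite intersection with each member of $\BB$, and so sparse that $Z = \{ n : A \cap J_n \neq \emptyset \}$ is in $\ZZ$.
Then $Z \cap \dot{X}$ is forced to be infinite.
In particular, if the ground model satisfies $\CH$, then $\cov^{\ast}(\ZZ) = \aleph_1$ in the model of the next theorem.
\end{remark}
\begin{Theorem} \label{thm:star}
Let $\kappa$ be a regular uncountable cardinal such that $\lambda^{\aleph_0} < \kappa$ for all $\lambda < \kappa$.
Assume $\diamondsuit(S)$, where $S = \{ \alpha < \kappa : \cf(\alpha) > \omega \}$.
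Then there is a c.c.c.\ poset which forces $2^{\aleph_0} = \kappa$ and $(\ast)$.
\end{Theorem}
\begin{proof}
Since $\diamondsuit(S)$ implies $2^{<\kappa} = \kappa$, there is a bijection $e : \kappa \rightarrow H(\kappa)$.
Transferring a diamond sequence along $e$, we get sets $D_{\alpha} \subset e''\alpha$, for $\alpha \in S$, such that for every $D \subset H(\kappa)$, the set $\{ \alpha \in S : D \cap e''\alpha = D_{\alpha} \}$ is stationary.

We define a finite support iteration $\langle \PP_{\alpha}, \dot{\QQ}_{\alpha} : \alpha < \kappa \rangle$ with limit $\PP_{\kappa}$, in which $\dot{\QQ}_{\alpha}$ names $\QQ(\dot{\UU}_{\alpha})$.
Let $R_{\alpha}$ denote the set of nice $\PP_{\alpha}$-names for subsets of $\omega$.
A condition of $\QQ(\UU)$ is coded by a subset of $\omega$, so we may require that $p(\alpha) \in R_{\alpha}$ for every condition $p$ and every $\alpha$ in its domain.
If $\alpha \in S$, if $D_{\alpha} \subset R_{\alpha} \times \PP_{\alpha}$, and if $\PP_{\alpha}$ forces that the name $D_{\alpha}$ denotes an ultrafilter on $\omega$, then we put $\dot{\UU}_{\alpha} = D_{\alpha}$.
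Otherwise $\dot{\UU}_{\alpha}$ is any name for an ultrafilter on $\omega$.

The iteration is c.c.c.
By induction and the assumption on $\kappa$, both $\PP_{\alpha}$ and $R_{\alpha}$ belong to $H(\kappa)$ for each $\alpha < \kappa$.
Also $R_{\alpha} = \bigcup_{\beta < \alpha} R_{\beta}$ whenever $\alpha \leq \kappa$ has uncountable cofinality.
As every iterand adds a real, $\PP_{\kappa}$ forces $2^{\aleph_0} = \kappa$.

To prove $(\ast)$, let $\dot{\UU}$ and $\dot{\Phi}$ be $\PP_{\kappa}$-names which are forced to be an ultrafilter on $\omega$ and a $\dot{\UU}$-scheme.
Put
\[
 D = \{ \langle \dot{x}, p \rangle \in R_{\kappa} \times \PP_{\kappa} : p \forces \dot{x} \in \dot{\UU} \}.
\]
For each $\dot{x} \in R_{\kappa}$, choose a maximal antichain $M(\dot{x})$ of conditions deciding whether $\dot{x} \in \dot{\UU}$.
Choose also $F(\dot{x}) \in R_{\kappa}$ such that it is forced that if $\dot{x}$ codes a sequence $\bar{Y} \in \dot{\UU}^{\omega}$, then $F(\dot{x})$ codes $\dot{\Phi}(\bar{Y})$.
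The antichains are countable, so for club many $\alpha < \kappa$ we have:
\begin{enumerate}
 \item
 $(R_{\kappa} \times \PP_{\kappa}) \cap e''\alpha = \bigcup_{\beta < \alpha} (R_{\beta} \times \PP_{\beta})$;
 \item
 $M(\dot{x}) \subset \PP_{\alpha}$ and $F(\dot{x}) \in R_{\alpha}$ for all $\dot{x} \in \bigcup_{\beta < \alpha} R_{\beta}$.
\end{enumerate}
Fix such an $\alpha \in S$ with $D \cap e''\alpha = D_{\alpha}$.
By (1), $D_{\alpha} = D \cap (R_{\alpha} \times \PP_{\alpha})$.

Let $G$ be any $(\V, \PP_{\kappa})$-generic filter.
Write $\V_{\beta} = \V[G \cap \PP_{\beta}]$, and let $\UU$ and $\Phi$ be the values of $\dot{\UU}$ and $\dot{\Phi}$.
The value of the name $D_{\alpha}$ is clearly a subset of $\UU \cap \V_{\alpha}$.
Conversely, if the value of $\dot{x} \in R_{\alpha}$ is in $\UU$, then the element $p$ of $M(\dot{x}) \cap G$ lies in $\PP_{\alpha}$, and $\langle \dot{x}, p \rangle \in D_{\alpha}$.
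So the value of $D_{\alpha}$ equals $\UU \cap \V_{\alpha}$, which is therefore an ultrafilter in $\V_{\alpha}$.
Since $G$ was arbitrary, $\dot{\UU}_{\alpha} = D_{\alpha}$, and the iterand at stage $\alpha$ is $\QQ(\UU \cap \V_{\alpha})$.
Moreover, (2) shows that $\Phi(\bar{Y}) \in \V_{\alpha}$ for every $\bar{Y} \in \UU^{\omega} \cap \V_{\alpha}$.

Let $g \in \V_{\alpha+1}$ be the sequence added at stage $\alpha$.
We show that it is as required.
Fix a positive set $B \in \V[G]$.
The model $\V[G]$ is an extension of $\V_{\alpha+1}$ by a finite support iteration of posets of the form $\QQ(\mathcal{W})$.
By Lemmas \ref{lem:reflect} and \ref{lem:iterate}, applied in $\V_{\alpha+1}$, there is a sequence $\langle B_m : m < \omega \rangle \in \V_{\alpha+1}$ of positive sets such that every $A \in \V_{\alpha+1}$ which has infinite intersection with all the $B_m$ meets $B$.

In $\V_{\alpha}$, choose a name for this sequence, and apply Lemma \ref{lem:seal} to the name for its $m$-th term to get a countable $\VV_m \subset \UU \cap \V_{\alpha}$.
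Still in $\V_{\alpha}$, let $\bar{Y}$ enumerate $\{\omega\} \cup \bigcup_m \VV_m$.
Consider any term $H$ of $\Phi(\bar{Y})$.
Then $H \in \V_{\alpha}$, and $H$ meets every member of every $\VV_m$.
By Lemma \ref{lem:seal}, the set $g^{-1}(H) \in \V_{\alpha+1}$ has infinite intersection with every $B_m$.
Hence it meets $B$.
In other words, $g''B \cap H \neq \emptyset$.
\end{proof}
In $\mathbf{L}$, the hypotheses of Theorem \ref{thm:star} hold for the successor of any cardinal of uncountable cofinality, for instance for $\kappa = \aleph_2$.
So if $\ZFC$ is consistent, then so is $\ZFC + (\ast)$.

\section{Properties $\pC$ and $\pE$} \label{sec:CE}
We now derive the results announced in the introduction from $(\ast)$.
They all come from the following dichotomy.
It does not assume that the family of functions has any closure properties, which will allow us to apply it to linear functions alone.
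\begin{Lemma} \label{lem:dichotomy}
Assume $(\ast)$.
Let $K$ be a compact Hausdorff space, let $\langle a_n : n < \omega \rangle$ be a sequence in $K$, and let $a \in \overline{\{a_n : n < \omega\}}$.
Let $\FF$ be a family of continuous real valued functions on $K$ which vanish at $a$.
Then at least one of the following holds.
\begin{enumerate}
 \item
 There is $g \in \omega^{\omega}$ such that $\{ i : f(a_{g(i)}) \geq 1 \} \in \ZZ$ for every $f \in \FF$.
 \item
 There are $f_{\gamma} \in \FF$ and $z_{\gamma} \in K$, for $\gamma < \omega_1$, and $z \in \overline{\{ z_{\gamma} : \gamma < \omega_1 \}}$ such that $f_{\beta}(z_{\gamma}) \geq 1$ and $f_{\beta}(z) \leq 1/2$ whenever $\gamma \leq \beta < \omega_1$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $\UU$ be an ultrafilter on $\omega$ which contains $\{ n : a_n \in O \}$ for every neighborhood $O$ of $a$.
For $f \in \FF$, put
\[
 N_f = \{ n : f(a_n) \leq 1/2 \} \quad \text{and} \quad P_f = \{ n : f(a_n) \geq 1 \}.
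\]
Note that $N_f \in \UU$.

Suppose first that for every $\bar{Y} \in \UU^{\omega}$ there is a sequence $\Phi(\bar{Y}) = \langle H_m : m < \omega \rangle$ such that each $H_m$ meets each term of $\bar{Y}$, while for every $f \in \FF$, some $H_m$ is disjoint from $P_f$.
Then $\Phi$ is a $\UU$-scheme.
Let $g$ be given by $(\ast)$, and let $f \in \FF$.
If $B = g^{-1}(P_f)$ were positive, then for some $\bar{Y}$ the set $g''B \subset P_f$ would meet every term of $\Phi(\bar{Y})$, contrary to the choice of $\Phi$.
So (1) holds.

Now suppose that there is $\bar{Y} \in \UU^{\omega}$ for which no such sequence exists.
Let $\VV$ be the family of finite intersections of terms of $\bar{Y}$, and call $H \subset \omega$ \emph{large} if it meets every member of $\VV$.
All members of $\UU$ are large.
If $\HH$ is a non-empty countable family of large sets, then each of the countably many sets $H \cap Y$, where $H \in \HH$ and $Y \in \VV$, meets every term of $\bar{Y}$.
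So there is $f \in \FF$ such that $P_f$ meets all of these sets.
This means that $H \cap P_f$ is large for every $H \in \HH$.

For finite $u, v \subset \omega_1$, write $u < v$ if every element of $u$ is smaller than every element of $v$.
We choose $f_{\gamma} \in \FF$ by recursion on $\gamma < \omega_1$ so that for all finite $u < v$, the set
\[
 H_{u,v} = \bigcap_{\alpha \in u} N_{f_{\alpha}} \cap \bigcap_{\beta \in v} P_{f_{\beta}}
\]
is large, an empty intersection being $\omega$.
At stage $\gamma$, the sets $H_{u,v}$ with $u < v$ and $u \cup v \subset \gamma$ form a non-empty countable family of large sets.
Choose $f_{\gamma}$ so that $H_{u,v} \cap P_{f_{\gamma}}$ is large for all of them.
This takes care of the new pairs with $\gamma \in v$.
For a new pair with $\gamma \in u$, we have $v = \emptyset$, and so $H_{u,v} \in \UU$.
Thus the recursion goes through.

Since large sets are non-empty, for each $\gamma < \omega_1$ the closed sets $\{ y \in K : f_{\alpha}(y) \leq 1/2 \}$, for $\alpha < \gamma$, and $\{ y \in K : f_{\beta}(y) \geq 1 \}$, for $\gamma \leq \beta < \omega_1$, together have the finite intersection property.
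Let $z_{\gamma}$ belong to all of them.
Using compactness again, pick
\[
 z \in \bigcap_{\beta < \omega_1} \overline{\{ z_{\gamma} : \beta < \gamma < \omega_1 \}}.
\]
For each $\beta$, we have $f_{\beta}(z_{\gamma}) \leq 1/2$ for all $\gamma > \beta$, whence $f_{\beta}(z) \leq 1/2$.
So (2) holds.
\end{proof}
\begin{Theorem} \label{thm:statistical}
Assume $(\ast)$.
Let $X$ be a Banach space with property $\pC$, and let $D \subset X^{\ast}$ be countable and bounded.
Then every point of $\overline{D}$ is the statistical limit of a sequence from $D$.
\end{Theorem}
\begin{proof}
After a translation, we may assume that the point is $0$.
Write $D = \{ a_n : n < \omega \}$, and let $K = \overline{D}$, which is compact.
Apply Lemma \ref{lem:dichotomy} with $a = 0$ to the family of functions $y \mapsto y(x)$, for $x \in X$.

Suppose that alternative (2) holds.
Then there are $x_{\gamma} \in X$, $z_{\gamma} \in K$, and $z \in \overline{\{ z_{\gamma} : \gamma < \omega_1 \}}$ such that $z_{\gamma}(x_{\beta}) \geq 1$ and $z(x_{\beta}) \leq 1/2$ whenever $\gamma \leq \beta < \omega_1$.
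The sets
\[
 L_{\gamma} = \{ x \in X : z_{\gamma}(x) \geq 1 \text{ and } z(x) \leq 1/2 \}
\]
are closed and convex.
Any countably many of them have a common point, because $x_{\beta} \in L_{\gamma}$ for all $\gamma \leq \beta$.
By $\pC$, there is $x \in \bigcap_{\gamma < \omega_1} L_{\gamma}$.
Since $z_{\gamma}(x) \geq 1$ for every $\gamma$, we get $z(x) \geq 1$, which contradicts $x \in L_0$.

So there is $g$ as in alternative (1).
Given $x \in X$ and $\varepsilon > 0$, apply (1) to $x/\varepsilon$ and to $-x/\varepsilon$.
We obtain $\{ i : |a_{g(i)}(x)| \geq \varepsilon \} \in \ZZ$.
As $\ZZ$ is closed under finite unions, $\langle a_{g(i)} : i < \omega \rangle$ converges statistically to $0$.
\end{proof}
\begin{Theorem} \label{thm:main}
Assume $(\ast)$.
Then properties $\pC$, $\pEE$, and $\pE$ are equivalent for every Banach space.
\end{Theorem}
\begin{proof}
It only remains to prove that $\pC$ implies $\pE$.
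Let $X$ have $\pC$, let $C \subset X^{\ast}$ be bounded and convex, and let $y \in \overline{C}$.
By Pol's theorem, $y \in \overline{D}$ for some countable $D \subset C$.
By Theorem \ref{thm:statistical}, some sequence $\langle y_i : i < \omega \rangle$ from $D$ converges statistically to $y$.
The means $c_n = \frac{1}{n} \sum_{i < n} y_i$, for $n \geq 1$, belong to $C$.
Fix $x \in X$ and $\varepsilon > 0$.
Let $M = \sup_i |y_i(x) - y(x)|$, which is finite, and let $Z = \{ i : |y_i(x) - y(x)| \geq \varepsilon \} \in \ZZ$.
Then
\[
 |c_n(x) - y(x)| \leq \varepsilon + M \, \frac{|Z \cap n|}{n},
\]
and the last term tends to $0$.
Therefore the sequence of means converges to $y$.
\end{proof}
If we use all continuous functions instead of the linear ones, then we get a purely topological statement.
\begin{Theorem} \label{thm:compact}
Assume $(\ast)$.
A compact Hausdorff space $K$ is countably tight if and only if for every $A \subset K$, each point of $\overline{A}$ is the statistical limit of a sequence from $A$.
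\end{Theorem}
\begin{proof}
A statistical limit of a sequence lies in the closure of its range, which gives one implication.
For the other, let $K$ be countably tight and let $a \in \overline{A}$.
Choose $\{ a_n : n < \omega \} \subset A$ with $a$ in its closure, and apply Lemma \ref{lem:dichotomy} to the family of all continuous functions vanishing at $a$.
If alternative (2) held, then by countable tightness $z$ would be in the closure of $\{ z_{\gamma} : \gamma \leq \beta \}$ for some $\beta < \omega_1$.
This would give $f_{\beta}(z) \geq 1$, which is false.
So there is $g$ as in alternative (1).
Given an open $O \ni a$, Urysohn's lemma provides a continuous $f$ which is $0$ at $a$ and $1$ outside $O$.
Hence $\{ i : a_{g(i)} \notin O \} \in \ZZ$.
\end{proof}
Recall that to each maximal almost disjoint family $\mathcal{A}$ of subsets of $\omega$ there is associated a Johnson--Lindenstrauss space $JL_2(\mathcal{A})$.
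It contains $c_0$, and the quotient by $c_0$ is a Hilbert space~\cite{JL}.
Its dual ball is sequential~\cite{MC}, and so it has $\pEE$ and $\pC$.
Recall also that a \emph{three-space property} is one which $X$ must have whenever a closed subspace $Y$ and the quotient $X/Y$ both have it.
Pol~\cite{pol} proved that $\pC$ is a three-space property.
\begin{Cor} \label{cor:independence}
If $\ZFC$ is consistent, then each of the following statements is independent of $\ZFC$.
\begin{enumerate}
 \item
 Every Banach space with $\pC$ has $\pE$.
 \item
 Every Banach space with $\pEE$ has $\pE$.
 \item
 Every Johnson--Lindenstrauss space has $\pE$.
 \item
 $\pE$ is a three-space property.
 \item
 In every countably tight compact Hausdorff space, each point in the closure of a set is the statistical limit of a sequence from that set.
\end{enumerate}
\end{Cor}
\begin{proof}
By Theorems \ref{thm:main} and \ref{thm:compact} and the facts just recalled, all five statements follow from $(\ast)$, which is consistent by Theorem \ref{thm:star}.

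Under $\CH$, there is a space $JL_2(\mathcal{A})$ without $\pE$~\cite{AMR}.
This refutes (1)--(3).
It also refutes (4), since $c_0$ and Hilbert spaces have Fr\'echet--Urysohn dual balls and hence have $\pE$.
Finally, the dual ball of $JL_2(\mathcal{A})$ is compact and countably tight.
If (5) held for it, then taking means as in the proof of Theorem \ref{thm:main} would show that $JL_2(\mathcal{A})$ has $\pE$.
\end{proof}

\section{Questions} \label{sec:q}
Theorem \ref{thm:statistical} speaks only about countable sets, and our argument does not show that the dual ball of a space with $\pC$ is countably tight.
So we do not know whether Theorem \ref{thm:main} can be combined with the full conclusion of the theorem of Mart\'inez-Cervantes and Poveda.
\begin{Question}
Is it consistent that every Banach space with $\pC$ has both $\pE$ and a sequential dual ball?
\end{Question}
Under $(\ast)$, the spaces $JL_2(\mathcal{A})$ have $\pE$, although their dual balls are not Fr\'echet--Urysohn.
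A space with these two features was constructed from $\CH$ in \cite{AMR}.
The following problem from \cite{MP} is not settled by our results.
\begin{Question}
Does $\ZFC$ prove that there is a Banach space with $\pE$ whose dual ball is not Fr\'echet--Urysohn?
\end{Question}

\begin{thebibliography}{99}
\bibitem{AMR}
A.~Avil\'es, G.~Mart\'inez-Cervantes, and J.~Rodr\'iguez, \emph{Weak$^{\ast}$-sequential properties of Johnson--Lindenstrauss spaces}, J. Funct. Anal. \textbf{276} (2019), 3051--3066.

\bibitem{balogh}
Z.~Balogh, \emph{On compact Hausdorff spaces of countable tightness}, Proc. Amer. Math. Soc. \textbf{105} (1989), 755--764.

\bibitem{BD}
J.~E. Baumgartner and P.~Dordal, \emph{Adjoining dominating functions}, J. Symbolic Logic \textbf{50} (1985), 94--101.

\bibitem{brech}
C.~Brech, \emph{Constru\c{c}\~oes gen\'ericas de espa\c{c}os de Asplund $C(K)$}, Ph.D. thesis, Universidade de S\~ao Paulo and Universit\'e Paris 7, 2008.

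\bibitem{BH}
J.~Brendle and M.~Hru\v{s}\'ak, \emph{Countable Fr\'echet Boolean groups: an independence result}, J. Symbolic Logic \textbf{74} (2009), 1061--1068.

\bibitem{corson}
H.~H. Corson, \emph{The weak topology of a Banach space}, Trans. Amer. Math. Soc. \textbf{101} (1961), 1--15.

\bibitem{dow}
A.~Dow, \emph{Two classes of Fr\'echet--Urysohn spaces}, Proc. Amer. Math. Soc. \textbf{108} (1990), 241--247.

\bibitem{HR}
M.~Hru\v{s}\'ak and U.~A. Ramos-Garc\'ia, \emph{Malykhin's problem}, Adv. Math. \textbf{262} (2014), 193--212.

\bibitem{JL}
W.~B. Johnson and J.~Lindenstrauss, \emph{Some remarks on weakly compactly generated Banach spaces}, Israel J. Math. \textbf{17} (1974), 219--230.

\bibitem{juhasz}
I.~Juh\'asz, \emph{Cardinal functions in topology: ten years later}, Mathematical Centre Tracts, vol. 123, Mathematisch Centrum, Amsterdam, 1980.

\bibitem{kunen}
K.~Kunen, \emph{Set theory: an introduction to independence proofs}, North-Holland, Amsterdam, 1980.

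\bibitem{MC}
G.~Mart\'inez-Cervantes, \emph{Banach spaces with weak$^{\ast}$-sequential dual ball}, Proc. Amer. Math. Soc. \textbf{146} (2018), 1825--1832.

\bibitem{MP}
G.~Mart\'inez-Cervantes and A.~Poveda, \emph{On the property (C) of Corson and other sequential properties of Banach spaces}, arXiv:2303.02122, 2023.

\bibitem{PY}
A.~Plichko and D.~Yost, \emph{Complemented and uncomplemented subspaces of Banach spaces}, Extracta Math. \textbf{15} (2000), 335--371.

\bibitem{pol}
R.~Pol, \emph{On a question of H. H. Corson and some related problems}, Fund. Math. \textbf{109} (1980), 143--154.

\bibitem{raghavan}
D.~Raghavan, \emph{More on the density zero ideal}, arXiv preprint, December 2017.

\bibitem{RS}
D.~Raghavan and S.~Shelah, \emph{Two inequalities between cardinal invariants}, Fund. Math. \textbf{237} (2017), 187--200.
\end{thebibliography}
\end{document}
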